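\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{\Large\bfseries On Kernel Solvable Clutters That Are Not Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
An orientation of a clutter selects one element from every member and
one from every minimal cover, in such a way that a member and a cover
with the same selected element meet at least twice.
An ideal clutter has no orientation, and Kir\'aly and Pap conjectured
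that every nonideal clutter has one.
We disprove this conjecture with a minimally nonideal clutter of eleven
triples.
We also show that it fails by an unbounded margin: for infinitely many
$n$, there is a clutter on $n$ elements that has no orientation and
whose covering number exceeds its fractional covering number by a factor
greater than $n^{1/28}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{clutter} $\C$ is a family of pairwise incomparable subsets of a
finite set $V$, called its \emph{members}.
A \emph{cover} is a set meeting every member, and the \emph{blocker}
$b(\C)$ is the clutter of minimal covers.
The clutter is \emph{ideal} if its set covering polyhedron is integral.
An \emph{orientation} of $\C$ is a choice of elements $p(X)\in X$ for
$X\in\C$ and $q(Y)\in Y$ for $Y\in b(\C)$ such that
\begin{equation}\label{eq:orientation}
 p(X)=q(Y)\quad\Longrightarrow\quad |X\cap Y|\ge2 .
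\end{equation}

Kir\'aly and Pap deduced from a polyhedral form of Sperner's lemma
\cite{KP09} that an ideal clutter has no orientation.
They conjectured the converse; see \cite{Pap12} and the problem
``Orientation of nonideal clutters'' in the Egres collection
\cite{Egres}.
This would characterize idealness by a purely combinatorial condition
that is symmetric in a clutter and its blocker.
Theorem~\ref{thm:main} refutes the conjecture.
In fact,
\[
 \text{no orientation}\quad\not\Longrightarrow\quad
 \text{bounded integrality gap}.
\]
Our first example is minimally nonideal, so none of its minors has an
orientation either.
Its members have three elements, and Proposition~\ref{prop:positive}
shows that this size cannot be lowered.

The conjecture is a covering analogue of a theorem on perfect graphs.
Boros and Gurvich \cite{BG96} proved that perfect graphs are kernel
solvable, and the converse follows from the strong perfect graph theorem
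\cite{CRST06}.
Aharoni and Holzman \cite{AH98} obtained the first implication from
fractional kernels, and Kir\'aly and Pap \cite{KP09} obtained it from
Sperner's lemma.
On the covering side no list of minimal obstructions is known.
Lehman \cite{Leh90} described their structure, and examples were found
by Cornu\'ejols and Novick \cite{CN94}, L\"utolf and Margot \cite{LM98},
and Wang \cite{Wang11}.
The matrix that we use is itself known.
It is one of the four cubic Lehman matrices of order eleven in the
catalogue of \cite{LM98}, whose ladder structure was studied by Mayhew
\textit{et al.}\ \cite{MPR18}.
We show that a fractional kernel argument and the minimum covers leave
only two candidates for $p$, and that each is defeated by a larger
cover.
A substitution lemma then amplifies the integrality gap.
No step relies on computer enumeration.

Section~\ref{sec:prelim} restates the conjecture in terms of kernels.
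The examples and the main theorem appear in Section~\ref{sec:result},
and the proof occupies Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

For $x\in\R^V$ and $X\subseteq V$, put $x(X)=\sum_{v\in X}x_v$.
The \emph{set covering polyhedron} of a clutter $\C$ on $V$ is
\[
 P(\C)=\{x\in\R^V: x\ge0,\ x(X)\ge1\ \text{for all }X\in\C\}.
\]
We write $\tau(\C)$ for the least size of a cover and $\tau^*(\C)$ for
the minimum of $x(V)$ over $P(\C)$.
These numbers agree if $\C$ is ideal.
The trivial clutters $\varnothing$ and $\{\varnothing\}$ count as ideal
and will occur only as minors.

\subsection{Orientations and kernels}

The map $q$ can be eliminated from the definition of an orientation.

\begin{definition}\label{def:kernel}
A \emph{labelling} of $\C$ is a map $p:\C\to V$ with $p(X)\in X$ for all
$X$.
A \emph{kernel} of $p$ is a cover $K$ such that, for every $v\in K$, some
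member $X$ satisfies
\[
 p(X)=v\quad\text{and}\quad X\cap K=\{v\}.
\]
Such a member is a \emph{witness} for $v$.
The clutter is \emph{kernel solvable} if every labelling has a kernel.
\end{definition}

\begin{lemma}\label{lem:equivalence}
A clutter has no orientation if and only if it is kernel solvable.
\end{lemma}
\begin{proof}
Fix a labelling $p$.
A kernel $K$ is a minimal cover, because of its witnesses.
Any choice of $q(K)$ violates \eqref{eq:orientation} at a witness for
$q(K)$.
If $p$ has no kernel, then each minimal cover $Y$ has an element without
a witness, and taking it as $q(Y)$ gives an orientation.
\end{proof}

Every labelling has a fractional kernel at a vertex of $P(\C)$.
This is the covering case of the polyhedral Sperner lemma of Kir\'aly
and Pap \cite{KP09,Pap12}.
We include a short proof.

\begin{lemma}[Fractional kernels]\label{lem:fractional}
For every labelling $p$ of $\C$ there is a vertex $x$ of $P(\C)$ such
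that each $v$ with $x_v>0$ is the label of a member $X$ with $x(X)=1$.
If $x$ is integral, then its support is a kernel of $p$.
\end{lemma}
\begin{proof}
Define a continuous map $\varphi$ from $[0,1]^V$ to itself by
\[
 \varphi(y)_v=\max\bigl(\{0\}\cup
 \{1-y(X\setminus\{v\}):p(X)=v\}\bigr).
\]
Brouwer's theorem gives a fixed point $y$.
For each member $X$, the equation at $p(X)$ yields $y(X)\ge1$, so
$y\in P(\C)$.
If $y_v>0$, then some member $X$ with label $v$ has $y(X)=1$.
Let $x$ be a vertex of the smallest face of $P(\C)$ containing $y$; one
exists because $P(\C)$ is pointed.
Every inequality tight at $y$, including nonnegativity, is tight at $x$.
Hence $x$ has the required property.
If $x$ is integral, a member $X$ with $x(X)=1$ meets its support exactly
once, which gives the last assertion.
\end{proof}

Thus ideal clutters are kernel solvable, and the conjecture asserts that
there are no other kernel solvable clutters.

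\subsection{Minimally nonideal clutters}

Let $V$ be partitioned into sets $U$, $Z$, and $D$.
The \emph{minor} obtained by contracting $Z$ and deleting $D$ has ground
set $U$.
Its members are the minimal sets of the form $X\cap U$ with $X\in\C$ and
$X\subseteq U\cup Z$.
Contracting a single element $v$ gives a clutter $\C/v$ whose polyhedron
is the face $x_v=0$ of $P(\C)$.
A nonideal clutter is \emph{minimally nonideal} if all its proper minors
are ideal.
For $n\ge3$, the \emph{degenerate projective plane} $\Delta_n$ has
members $\{1,2\},\ldots,\{1,n\}$ and $\{2,\ldots,n\}$.
We need the following part of Lehman's structure theorem; see also
\cite[Chapter~4]{Cor01}.

\begin{theorem}[Lehman \cite{Leh90}]\label{thm:lehman}
Let $\F$ be a minimally nonideal clutter on $n$ elements that is not
isomorphic to $\Delta_n$, and let $r$ be the least size of a member.
Then $r\ge2$, there are exactly $n$ members of size $r$, every element
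lies in exactly $r$ of them, and their incidence matrix is nonsingular.
\end{theorem}

\section{Nonideal clutters without orientations}
\label{sec:result}

From now on let $V=\Z/11\Z$, with residues written as $-5,\ldots,5$.
Let $\G$ be the clutter with members $T_i$, $i\in V$, where
\begin{equation}\label{eq:G}
 T_i=\{i-1,i,i+1\}\ \ (i\ne\pm4),\qquad
 T_4=\{-3,4,5\},\qquad T_{-4}=\{3,-4,-5\}.
\end{equation}
It arises from the clutter of cyclically consecutive triples by
interchanging $3$ and $-3$ in two members.
Each element $v\ne\pm3$ lies in exactly $T_{v-1},T_v,T_{v+1}$.
The element $3$ lies in $T_2,T_3,T_{-4}$, and $-3$ lies in
$T_{-2},T_{-3},T_4$.
Negation is an automorphism, with $-T_i=T_{-i}$.

Let $\C$ and $\F$ be clutters on disjoint ground sets, and let $v$ be an
element of the ground set of $\C$.
\emph{Substituting} $\F$ for $v$ produces the clutter
\[
 \{X\in\C:v\notin X\}\ \cup\
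 \{(X\setminus\{v\})\cup F: v\in X\in\C,\ F\in\F\},
\]
in which the ground set of $\F$ takes the place of $v$.
Put $\G_1=\G$, and obtain $\G_{h+1}$ from $\G$ by substituting a separate
copy of $\G_h$ for each of its eleven elements.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The clutter $\G$ is minimally nonideal and has no orientation.
\item For every $h\ge1$, the clutter $\G_h$ has $n=11^h$ elements, has no
orientation, and satisfies
\[
 \frac{\tau(\G_h)}{\tau^*(\G_h)}\ \ge\ \Bigl(\frac{12}{11}\Bigr)^h
 \ >\ n^{1/28}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Nearby clutters do have orientations.}
The next proposition shows that both the member size and the interchange
in \eqref{eq:G} are needed.

\begin{proposition}\label{prop:positive}
Every nonideal clutter whose members have at most two elements has an
orientation.
So does the clutter of cyclically consecutive triples of $\Z/11\Z$.
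\end{proposition}
\begin{proof}
In the first case the two-element members form a nonbipartite graph,
since otherwise the incidence matrix would be totally unimodular.
Direct a chordless odd cycle $C$ cyclically and label each of its edges
by its tail.
Label every other member by an element outside $C$.
A kernel would meet every edge of $C$ without containing two consecutive
vertices of $C$, which is impossible.

In the second case label $\{i,i+1,i+2\}$ by $i$.
Consecutive elements of a kernel would be at distance at most three,
because it is a cover, and at least three, because of the witnesses.
But $3$ does not divide $11$.
Lemma~\ref{lem:equivalence} now applies in both cases.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first show that all proper minors of $\G$ are ideal.
Together with Lemma~\ref{lem:fractional}, this gives a kernel for every
labelling that is not a bijection.
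We then treat the bijections directly, and finally show that kernel
solvability survives substitution.

\subsection{Odd cycles in minors}

The members of $\G$ are exactly the triples of consecutive entries in
the two sequences
\begin{equation}\label{eq:ladders}
 L=(-4,-3,-2,-1,0,1,2,3,4),\qquad M=(-3,4,5,-5,-4,3).
\end{equation}
Call $\pm3$ and $\pm4$ the \emph{terminals}.
They are the first two and last two entries of each sequence.
The remaining elements are \emph{inner}, and each occurs in just one
sequence.

\begin{lemma}\label{lem:bipartite}
If every member of a minor of $\G$ has at least two elements, then its
two-element members form a bipartite graph.
\end{lemma}
\begin{proof}
Let $U$ be the ground set of the minor and $Z$ the contracted set.
We use two facts.
\begin{enumerate}[label=(\alph*)]
\item Every edge of the graph is completed to a member of $\G$ by an
element of $Z$.
\item No member of $\G$ contained in $U\cup Z$ has two elements in $Z$.
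\end{enumerate}
Suppose that the graph contains an odd cycle $C$.

Let $v$ be an inner element on $C$.
Its two neighbors on $C$ lie within two positions of $v$ in the sequence
containing $v$.
By (a), an edge from $v$ that spans two positions skips an element of
$Z$.
The two neighbors therefore lie on opposite sides of $v$.
It follows that $C$ contains terminals, and that these divide $C$ into
edges between terminals and \emph{crossings}.
A crossing is a path whose interior is nonempty and consists of inner
elements, and which runs monotonically through $L$ or $M$ from one of the
first two entries to one of the last two.
Every inner element of that sequence is on the crossing or in $Z$.
In particular, $C$ crosses each sequence at most once.

Color the terminals by their absolute values.
Two terminals in a common member have different colors.
Call a crossing \emph{twisted} if it has odd length and ends of the same
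color, or even length and ends of different colors.
Since $C$ is odd, exactly one of its crossings is twisted.

We claim that, up to negation and reversal, every crossing appears in
the following table.
\[
\begin{array}{c|l|l|c}
 \text{sequence}&\text{crossing}&\text{elements known to be in }Z
 &\text{twisted}\\ \hline
 M&(4,5,-4)&-5&\text{no}\\
 M&(-3,5,-5,-4)&4&\text{no}\\
 M&(-3,5,-5,3)&4,-4&\text{yes}\\ \hline
 L&(-4,-2,-1,1,2,4)&-3,0,3&\text{yes}\\
 L&(-3,-2,-1,1,2,3)&-4,0,4&\text{yes}\\
 L&(-3,-2,-1,1,2,4)&-4,0,3&\text{no}\\
 L&(-3,-2,0,1,2,4)&-1,3&\text{no}\\
 L&(-3,-1,0,2,3)&-2,1&\text{no}\\
 L&(-3,-1,0,1,3)&-2,2&\text{no}
\end{array}
\]
A crossing of $M$ that skips $-5$ cannot also skip $4$, by (b) applied to
$T_5$.
This gives the first line, and skipping $5$ is symmetric.
If the crossing contains both $5$ and $-5$, then (a) puts $4$ or $-4$ in
$Z$, which gives the next two lines.

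For a crossing of $L$, put $I=Z\cap\{-2,\ldots,2\}$.
By (b), distinct elements of $I$ differ by at least three.
The set $I$ also meets any four consecutive inner elements, since
otherwise the edge between the middle two would violate (a).
Up to negation, this leaves four cases.
\begin{itemize}
\item $I=\{0\}$.
The crossing either ends with $(2,4)$, so that $3\in Z$, or ends with
$(2,3)$, so that $4\in Z$ by (a).
The other end is symmetric.
These are the first three lines for $L$.
\item $I=\{-1\}$.
The edge $\{1,2\}$ forces $3\in Z$, and (b) applied to $T_{-2}$ gives
$-3\notin Z$.
This is the fourth line.
\item $I=\{-2,1\}$.
The crossing starts at $-3$, and (b) applied to $T_2$ gives $3\notin Z$.
This is the fifth line.
\item $I=\{-2,2\}$.
The crossing runs from $-3$ to $3$, as in the last line.
\end{itemize}
This proves the claim.

Suppose that the twisted crossing has ends $\pm4$.
Then it crosses $L$, and $3,-3\in Z$.
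The rest of $C$ is therefore a crossing of $M$ with ends $\pm4$, so $5$
or $-5$ belongs to $Z$.
Now $T_4=\{-3,4,5\}$ or $T_{-4}=\{3,-4,-5\}$ violates (b).

Otherwise the twisted crossing has ends $\pm3$, and $4,-4\in Z$.
Then $C$ consists of a crossing of $L$ and a crossing of $M$, both with
ends $\pm3$.
The crossing of $M$ is twisted, so that of $L$ is not.
By the table, $2$ or $-2$ belongs to $Z$.
Now $T_3$ or $T_{-3}$ violates (b).
\end{proof}

\subsection{Minimal nonideality}

Lehman's theorem leaves only two further kinds of minor to examine.

\begin{lemma}\label{lem:mni}
The clutter $\G$ is minimally nonideal, and $\tau(\G)\ge4$.
\end{lemma}
\begin{proof}
Each element lies in three of the eleven members, so $\tau(\G)\ge4$.
The constant vector $1/3$ belongs to $P(\G)$ and has total weight $11/3$.
Thus $\G$ is nonideal, and it has a minimally nonideal minor $\F$.
Let $U$ be the ground set of $\F$ and $Z$ the contracted set.
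By Theorem~\ref{thm:lehman}, every member of $\F$ has two or three
elements, and $\F$ is $\Delta_3$, is $\Delta_4$, or has the regular
structure described there with $r\in\{2,3\}$.

Lemma~\ref{lem:bipartite} excludes $\Delta_3$.
It also excludes the regular structure with $r=2$, since the columns of
the edge--vertex incidence matrix of a bipartite graph are linearly
dependent.

Suppose that $\F$ is $\Delta_4$, with members $\{a,b\}$, $\{a,c\}$,
$\{a,d\}$, and $\{b,c,d\}$.
Then $\{b,c,d\}\in\G$, and the three members of $\G$ through $a$ arise
from the three pairs by adding an element of $Z$ to each.
Every element of $V$ is one of the middle two among some four consecutive
entries of $L$ or $M$.
Choose such entries $(s,t,t',s')$ with $a\in\{t,t'\}$.
The members $\{s,t,t'\}$ and $\{t,t',s'\}$ share an element other than
$a$, which must lie in $Z$.
Hence $s,s'\in\{b,c,d\}$.
However, the possible pairs $\{s,s'\}$ are
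\[
 \{i,i+3\}\ \ (-4\le i\le1),\qquad \{-3,-5\},\qquad\{4,-4\},\qquad\{5,3\},
\]
and none of them is contained in a member of $\G$.

Consequently $r=3$.
For each element of $U$, all three members of $\G$ through it are then
contained in $U$.
The hypergraph $\G$ is connected by \eqref{eq:ladders}, so $U=V$ and
$\F=\G$.
\end{proof}

\subsection{Kernels of all labellings}

Define sets $Y_i$, $i\in V$, by $Y_{-i}=-Y_i$ and
\[
\begin{array}{lll}
 Y_0=\{-4,-1,1,4\},&Y_1=\{-5,-3,0,2\},&Y_2=\{-2,1,3,5\},\\[2pt]
 Y_3=\{-4,-1,2,4\},&Y_4=\{-3,0,3,5\},&Y_5=\{-5,-2,1,4\}.
\end{array}
\]
From the list of members through each element, given after \eqref{eq:G},
one reads off
\begin{equation}\label{eq:mates}
 T_i\cap Y_i=T_i\setminus\{i\},\qquad
 |T_j\cap Y_i|=1\quad(j\ne i).
\end{equation}
In particular each $Y_i$ is a cover, and $\tau(\G)=4$.
These covers will serve as kernels for all but two bijective labellings.

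\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemmas~\ref{lem:equivalence} and~\ref{lem:mni}, it remains to find a
kernel for an arbitrary labelling $p$ of $\G$.

Suppose first that some element $v$ is not a label.
The vertex $x$ supplied by Lemma~\ref{lem:fractional} has $x_v=0$.
This face of $P(\G)$ is integral, since $\G/v$ is ideal.
Hence the support of $x$ is a kernel.

We may thus assume that $p$ is a bijection from the eleven members to the
eleven elements.
Suppose that $p(T_i)=i$ for some $i$.
Since $i\notin Y_i$, every $v\in Y_i$ is the label of some $T_j$ with
$j\ne i$.
By \eqref{eq:mates} this member is a witness for $v$, so $Y_i$ is a
kernel.

It remains to consider bijections with $p(T_i)\in T_i\setminus\{i\}$ for
all $i$.
The pairs $T_i\setminus\{i\}=\{a_i,b_i\}$ are the edges of a single cycle
on $V$:
\[
\begin{array}{c|rrrrrrrrrrr}
 i  &1&3& 5&-4&2& 0&-2& 4&-5&-3&-1\\ \hline
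 a_i&0&2& 4&-5&3& 1&-1&-3& 5&-4&-2\\
 b_i&2&4&-5& 3&1&-1&-3& 5&-4&-2& 0
\end{array}
\]
There are exactly two ways to assign distinct endpoints to the edges of a
cycle.
So either $p(T_i)=a_i$ for all $i$, or $p(T_i)=b_i$ for all $i$.
Negation interchanges these labellings, because $b_{-i}=-a_i$.
It therefore suffices to treat the first.
Take
\[
 K=\{-5,-3,-2,1,2\}.
\]
The members labelled by these five elements are, in order,
\[
\begin{gathered}
 T_{-4}=\{3,-4,-5\},\qquad T_4=\{-3,4,5\},\qquad T_{-1}=\{-2,-1,0\},\\
 T_0=\{-1,0,1\},\qquad T_3=\{2,3,4\},
\end{gathered}
\]
and each meets $K$ only in its label.
Of the other six members, $T_1$ and $T_2$ contain $1$, $T_{-2}$ and
$T_{-3}$ contain $-2$, and $T_5$ and $T_{-5}$ contain $-5$.
Thus $K$ is a kernel.
\end{proof}

\subsection{Substitution and the integrality gap}

A labelling of a substitution need not come from labellings of its two
parts.
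We handle this by choosing the labelling of the inner clutter only after
a kernel of the outer one has been found.

\begin{lemma}[Substitution]\label{lem:substitution}
If $\C$ and $\F$ are kernel solvable, then so is the clutter obtained by
substituting $\F$ for an element $v$ of $\C$.
\end{lemma}
\begin{proof}
Let $p$ be a labelling of the new clutter.
For $v\in X\in\C$ and $F\in\F$, write $X[F]=(X\setminus\{v\})\cup F$.
Define a labelling $p_0$ of $\C$ as follows.
If $v\notin X$, put $p_0(X)=p(X)$.
If $v\in X$ and $p(X[F])\in X\setminus\{v\}$ for some $F$, fix one such
set $F_X$ and put $p_0(X)=p(X[F_X])$.
In the remaining case put $p_0(X)=v$; then $p_X(F)=p(X[F])$ defines a
labelling $p_X$ of $\F$.
Let $K_0$ be a kernel of $p_0$.

If $v\notin K_0$, then $K_0$ covers the new clutter.
A witness $X$ for an element of $K_0$ remains a witness when $v\notin X$,
and is replaced by $X[F_X]$ when $v\in X$.
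Thus $K_0$ is a kernel of $p$.

If $v\in K_0$, let $X$ be a witness for $v$, and let $K_1$ be a kernel of
$p_X$.
The set $K=(K_0\setminus\{v\})\cup K_1$ covers the new clutter.
A witness for an element of $K_0\setminus\{v\}$ avoids $v$, and so remains
a witness with respect to $K$.
If $F$ is a witness for $w\in K_1$, then $p(X[F])=w$.
Moreover $X[F]\cap K=\{w\}$, because $X\cap K_0=\{v\}$.
Thus $K$ is a kernel of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Part (i) and repeated use of Lemma~\ref{lem:substitution} show that every
$\G_h$ is kernel solvable, and hence has no orientation.
By induction, $\G_h$ has $11^h$ elements and all its members have size
$3^h$.
The constant vector $3^{-h}$ therefore gives $\tau^*(\G_h)\le(11/3)^h$.

A set covers $\G_{h+1}$ exactly when the copies of $\G_h$ that it covers
are indexed by a cover of $\G$.
Hence $\tau(\G_{h+1})=4\tau(\G_h)$, and so $\tau(\G_h)=4^h$.
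The ratio $\tau(\G_h)/\tau^*(\G_h)$ is thus at least $(12/11)^h$.
This exceeds $n^{1/28}$ because $(12/11)^{28}>11$.
\end{proof}

The clutters $\G_h$ with $h\ge2$ have $\G$ as a proper minor.
We do not know whether infinitely many minimally nonideal clutters are
kernel solvable.

\end{document}
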